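\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\vare}{\varepsilon}
\newcommand{\diag}{\mathop{\triangle}}
\newcommand{\Bgame}{\Game^{\rm rcB}}
\newcommand{\bgame}{\Game^{{\rm rc}{\bf b}}}
\newcommand{\dgame}{\Game^{{\rm rc}{\bf 2b}}}

\begin{document}

\title{Reasonable bounding without trees of conditions}
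\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros{\l}anowski and Shelah proved that, for an inaccessible $\lambda$, a
$\lambda$--support iteration of reasonably B--bounding forcing notions is
reasonably {\bf b}--bounding, and therefore $\lambda$--proper. We give a
short self-contained proof, in which trees of conditions are replaced by
increasing sequences in a power of the term forcing. The same proof gives
the double {\bf b}--bounding property and the theorem on A--bounding
iterands.
\end{abstract}

\maketitle

\section{Introduction}
An iteration with supports of uncountable size $\lambda$ may collapse
$\lambda^+$ even if its iterands are $({<}\lambda)$--complete and
$\lambda$--proper, so an iteration theorem has to ask for more. For
inaccessible $\lambda$, Ros{\l}anowski and Shelah \cite{RoSh:860} showed
that it is enough to ask for a winning strategy in a game which imitates
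fusion. Their theorem was developed further in \cite{RoSh:888} and
\cite{RoSh:890}, and it remains in use, see Ros{\l}anowski
\cite[\S 2]{Ro26}. The proof in \cite{RoSh:860} and its later variants
depend on the {\em trees of conditions\/} of Shelah \cite{Sh:587} and of
\cite{RoSh:777}. We know of no earlier proof that avoids them.

Here we give such a proof. In a tree of conditions, the name put on a
coordinate depends on the choices made on all earlier coordinates. We keep
just one name for each coordinate and each choice {\em on that coordinate},
and we strengthen a name only so that the weakest condition forces the
inequality. One stage of the game then amounts to one increasing sequence in
a strategically complete order. This removes from the argument of
\cite{RoSh:860} the coherent systems of strategies, the extension lemmas for
trees, the passage to pairwise incompatible branches, the amalgamation of a
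tree into one condition, and the final construction of a branch compatible
with a given condition.

The outer frame of our proof (bookkeeping of coordinates, a delayed play on
each of them, a diagonal intersection at the end) is taken from
\cite{RoSh:860}, and so is the idea of bounding the number of choices one
coordinate at a time. The order on names is Laver's term forcing, see
Cummings \cite[\S 22]{Cu10}. Defining names by cases is a standard device,
used for these iterations e.g.\ in \cite[\S 2]{RoSh:1001}. Visiting all
choice functions in turn is familiar from fusion arguments for Sacks
forcing, see Kanamori \cite{Ka80} and, for products, Baumgartner
\cite{Ba85}. What we add is that the term order lets one treat the iteration
as such a product throughout the game.

Section 2 contains the four elementary facts about iterations that we need.
In Section 3 we recall the games and prove the iteration theorem (Theorem
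\ref{main}). It covers all three iteration results in the arXiv version of
\cite{RoSh:860}, under the original assumptions. In Section 4 we derive
$\lambda$--properness. We do not revisit the particular forcing notions of
\cite{RoSh:860} or their application to dominating numbers.
\medskip

\noindent{\bf Notation:}\quad We stay close to \cite{RoSh:860}; in
particular $p\leq q$ means that {\em $q$ is stronger than $p$}. Only
textbook facts about forcing (Jech \cite{J}) are used without proof.

\begin{enumerate}
\item Every forcing notion $\bbQ$ has a weakest element $\emptyset_\bbQ$,
and $\forces_\bbQ$ with no condition on its left refers to that element. The
value of a name $\dot{x}$ in the extension by $G$ is $\dot{x}^G$.

\item Let $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration. A condition $p$ in its limit $\bbP_\gamma$ is
a function on $\gamma$ such that $\forces_{\bbP_\xi}p(\xi)\in
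\dot{\bbQ}_\xi$ for all $\xi$, and $p(\xi)$ is {\em trivial\/} (the name for
the weakest element) outside a set $\Dom(p)$ of size at most $\lambda$. As
usual, all names for members of $\dot{\bbQ}_\xi$ are available up to forced
equality, and we use the maximal principle freely. We have $p\leq q$ if and
only if $q\rest\xi\forces p(\xi)\leq q(\xi)$ for all $\xi<\gamma$. A generic
$G\subseteq\bbP_\gamma$ induces generic filters $G_\xi\subseteq\bbP_\xi$ and
$G(\xi)\subseteq\dot{\bbQ}_\xi^G$.

\item The regular cardinal $\chi$ is large enough and $<^*_\chi$ well orders
$\cH(\chi)$. Choices left open in the description of a strategy are made by
$<^*_\chi$.
\end{enumerate}

\begin{context}
\label{con}
Throughout the paper:
\begin{enumerate}
\item[(a)] $\lambda$ is strongly inaccessible.
\item[(b)] $\bar{\mu}=\langle\mu_\delta:\delta<\lambda\rangle$ consists of
infinite regular cardinals $\mu_\delta\leq\lambda$, and
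$|\prod_{\alpha<\delta}f(\alpha)|<\mu_\delta$ whenever
$f:\delta\longrightarrow\mu_\delta$.
\item[(c)] $\cU$ is either a normal filter on $\lambda$ (proper and
containing the co-bounded sets), or the trivial filter $\{\lambda\}$.
\end{enumerate}
\end{context}

The trivial filter is allowed so that A--bounding becomes a special case of
B--bounding.

\section{Preliminaries on the term order}

\begin{definition}
Let $\bbQ$ be a forcing notion.
\begin{enumerate}
\item In the game $\Game^\lambda_0(\bbQ)$, at each step $i<\lambda$
Incomplete plays a condition above all conditions played earlier, and
Complete replies with a condition above his. We call $\bbQ$ {\em
strategically $({<}\lambda)$--complete\/} if Complete has a strategy which
guarantees that there is a legal move at every step $i<\lambda$.
\item $\bbQ$ is {\em $\lambda$--proper\/} if the following holds for some
$x\in\cH(\chi)$. Whenever $\bbQ,x\in N\prec(\cH(\chi),\in,<^*_\chi)$,
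$|N|=\lambda$ and ${}^{<\lambda}N\subseteq N$, every $p\in\bbQ\cap N$ has an
extension which forces $\dot{\tau}\in N$ for all names $\dot{\tau}\in N$ for
ordinals.
\end{enumerate}
\end{definition}

\begin{remark}
\label{chains}
Strategic completeness will be used in the following way. Starting with any
$x_0$, we can build an increasing sequence $\langle x_i:i<\lambda\rangle$
such that $x_{i+1}$ lies above a condition $y_i\geq x_i$ which is handed to
us at step $i$. Indeed, we treat $y_i$ as a move of Incomplete and let
$x_{i+1}$ be the reply of Complete; at a limit step there is a legal move,
and we take it as $x_i$. In particular, fewer than $\lambda$ names for
ordinals can be decided at once, so no new sequences of ordinals of length
${<}\lambda$ are added.
\end{remark}

From now on $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\gamma\rangle$ is a
$\lambda$--support iteration of strategically $({<}\lambda)$--complete
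forcing notions, $\gamma>0$, and $\bbP=\bbP_\gamma$.

\begin{definition}
\begin{enumerate}
\item The {\em term order\/} on $\bbP$ is given by
\[p\sqsubseteq q\quad\mbox{ if and only if }\quad
\forces_{\bbP_\xi}p(\xi)\leq q(\xi)\ \mbox{ for all }\xi<\gamma.\]
\item An {\em array\/} is any sequence $\bar{a}=\langle a_i:i<\lambda
\rangle$ of conditions in $\bbP$. The set $\bbA$ of all arrays is ordered by
letting $\bar{a}\sqsubseteq\bar{b}$ when $a_i\sqsubseteq b_i$ for all
$i<\lambda$.
\item For an array $\bar{a}$, a set $w\subseteq\gamma$ and $\sigma:w
\longrightarrow\lambda$ we define $\bar{a}[\sigma]$ by
\[\bar{a}[\sigma](\xi)=\begin{cases}
a_{\sigma(\xi)}(\xi)&\mbox{if }\xi\in w,\\
a_0(\xi)&\mbox{if }\xi\in\gamma\setminus w.
\end{cases}\]
\end{enumerate}
\end{definition}

Note that $\bar{a}[\sigma]\in\bbP$, since it is trivial outside
$\bigcup_{i<\lambda}\Dom(a_i)$. Also, $p\sqsubseteq q$ implies $p\leq q$,
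and $\bar{a}\sqsubseteq\bar{b}$ implies $\bar{a}[\sigma]\sqsubseteq
\bar{b}[\sigma]$ for every $\sigma$.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item If $X\subseteq\bbP$ has a $\sqsubseteq$--upper bound, and $q$ is a
$\leq$--upper bound of $X$, then $X$ has a $\sqsubseteq$--upper bound
$q'\geq q$.
\item The orders $(\bbP,\sqsubseteq)$, $(\bbA,\sqsubseteq)$ and
$(\bbP,\leq)$ are strategically $({<}\lambda)$--complete.
\item If $\bar{a}[\sigma]\leq q$, then there is an array $\bar{b}\sqsupseteq
\bar{a}$ such that $q\leq\bar{b}[\sigma]$.
\item If $G\subseteq\bbP$ is generic, $q\in\bbP$ and $q(\xi)^G\in G(\xi)$
for all $\xi<\gamma$, then $q\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Let $s$ be a $\sqsubseteq$--upper bound of $X$. For $\xi\in\Dom(q)
\cup\Dom(s)$ let $q'(\xi)$ be a name for
\begin{center}
``$q(\xi)$ if this is above $x(\xi)$ for all $x\in X$, and $s(\xi)$
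otherwise'',
\end{center}
and let $q'$ be trivial elsewhere. Then $q'$ is a $\sqsubseteq$--upper bound
of $X$. Since $q\rest\xi\forces q'(\xi)=q(\xi)$, induction on $\xi\leq
\gamma$ gives $q\rest\xi\leq q'\rest\xi$.
\medskip

\noindent (2)\quad In $(\bbP,\sqsubseteq)$, Complete leaves a coordinate
$\xi$ trivial until it first occurs in the domain of a move of Incomplete.
From that step on she answers there according to a fixed name for her
strategy in $\Game^\lambda_0(\dot{\bbQ}_\xi)$. By the definition of
$\sqsubseteq$, the weakest condition of $\bbP_\xi$ forces that the play on
this coordinate is legal, and hence that it has an upper bound at each limit
step below $\lambda$. At most $\lambda$ coordinates are in use, so names for
these bounds form a condition, which is a legal move.

In $\bbA$ she uses this strategy for each $i<\lambda$ separately.

In $(\bbP,\leq)$ she runs an auxiliary play in $(\bbP,\sqsubseteq)$, making
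the same moves in both plays. The set $X$ of her previous moves thus always
has a $\sqsubseteq$--upper bound, so Incomplete can move. When he plays $q$,
she enters the condition $q'$ from (1) as his auxiliary move, and she
answers it by her strategy.
\medskip

\noindent (3)\quad By (1) for $X=\{\bar{a}[\sigma]\}$, there is $q'\geq q$
with $\bar{a}[\sigma]\sqsubseteq q'$. For each $\xi<\gamma$ replace by
$q'(\xi)$ that entry $a_i(\xi)$ which is selected in $\bar{a}[\sigma]$, and
keep the other entries. The resulting array $\bar{b}\sqsupseteq\bar{a}$
satisfies $\bar{b}[\sigma]=q'$.
\medskip

\noindent (4)\quad Otherwise some $s\in G$ forces the assumption and is
incompatible with $q$. Then $s$ forces that $s(\xi)$ and $q(\xi)$ both lie
in $G(\xi)$, and so are compatible. Compatibility depends on $G_\xi$ only,
so it is forced by $s\rest\xi$. For $\xi\in\Dom(q)\cup\Dom(s)$ let $t(\xi)$
name a common upper bound of $s(\xi),q(\xi)$ if there is one, and $s(\xi)$
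otherwise; let $t$ be trivial elsewhere. Then $s\sqsubseteq t$, and
therefore also $q\leq t$, a contradiction.
\end{proof}

\section{A and B in one proof}

\begin{remark}
\label{filter}
Let $\bbQ$ be strategically $({<}\lambda)$--complete. In $\bV^\bbQ$, let
$\cU^\bbQ$ consist of the subsets of $\lambda$ which include a set $B\cap
\diag_{i<\lambda}A_i$ with $B,A_i\in\cU$ (the sequence of the $A_i$ may be
new). If $\cU=\{\lambda\}$, then $\cU^\bbQ=\{\lambda\}$. Otherwise
$\cU^\bbQ$ is the normal filter generated by $\cU$, because on the club of
ordinals closed under a pairing function a double diagonal intersection
reduces to a single one. In both cases $\cU^\bbQ$ is closed under diagonal
intersections. Consequently, for our iteration,
\[\big(\cU^{\bbP_\xi}\big)^{\dot{\bbQ}_\xi}\subseteq\cU^{\bbP}
\quad\mbox{ for all }\xi<\gamma.\]
The members of $\cU^\bbQ$ are unbounded in $\lambda$. Indeed, above any
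condition we may build an increasing sequence $\langle x_i:i<\lambda\rangle$
such that $x_{i+1}$ decides the name $\dot{A}_i$, say as $A_i\in\cU$. Then
each $\delta\in B\cap\diag_{i<\lambda}A_i$ is forced by $x_\delta$ to belong
to $B\cap\diag_{i<\lambda}\dot{A}_i$.
\end{remark}

\begin{definition}[Ros{\l}anowski and Shelah \cite{RoSh:860}]
\label{games}
Let $\bbQ$ be strategically $({<}\lambda)$--complete and $p\in\bbQ$. The
three games below are played by Generic (she) and Antigeneric (he) in stages
$\delta<\lambda$. For each game we describe stage $\delta$, and we say when
a filter $G\subseteq\bbQ$ {\em catches\/} this stage.
\begin{enumerate}
\item In $\Bgame(p,\bbQ)$, Generic plays a non-empty family $\langle p_t:t
\in I\rangle$ of conditions with $|I|<\mu_\delta$, and Antigeneric replies
with conditions $q_t\geq p_t$ for $t\in I$. The stage is caught if $q_t\in
G$ for some $t$.
\item In $\bgame(p,\bbQ)$, Generic announces an ordinal $0<\zeta<
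\mu_\delta$. Then the players make a {\em pass\/}: for each $j<\zeta$ in
turn, she plays a condition $p_{0,j}$ and he replies with $q_{0,j}\geq
p_{0,j}$. The stage is caught if $q_{0,j}\in G$ for some $j$.
\item In $\dgame(p,\bbQ)$, the stage begins as in (2). After the first pass
Antigeneric chooses $0<i^*<\lambda$, and the players continue until they
have made $1+i^*$ passes. In pass $i$, her move $p_{i,j}$ has to be above
$q_{i',j}$ for all $i'<i$, and he replies with $q_{i,j}\geq p_{i,j}$. The
stage is caught if there is $j<\zeta$ such that $q_{i,j}\in G$ for all
$i<1+i^*$.
\item In each game, Generic wins if she always has a legal move and some
$p^*\geq p$ forces that the set of stages caught by the generic filter
belongs to $\cU^\bbQ$. We call $p^*$ a {\em witness\/} for the play.
\item $\bbQ$ is {\em reasonably B--bounding over $\cU,\bar{\mu}$\/} if
Generic has a winning strategy in $\Bgame(p,\bbQ)$ for every $p\in\bbQ$. The
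games $\bgame$ and $\dgame$ define in the same way the {\em reasonably {\bf
b}--bounding\/} and the {\em reasonably double {\bf b}--bounding\/} forcing
notions. When $\cU=\{\lambda\}$, one writes A and {\bf a} in place of B and
{\bf b}, and omits $\cU$.
\end{enumerate}
\end{definition}

First we show how to play a single stage. Generic would like to try every
way of choosing, for each $\xi\in w$, one of the first $\dot{\vare}_\xi$
entries of an array. As the $\dot{\vare}_\xi$ are only names, she has to
bound them before she announces $\zeta$.

\begin{lemma}
\label{stage}
Let $\delta<\lambda$, $w\subseteq\gamma$, $|w|\leq|\delta\times\delta|$ and
$\bar{a}\in\bbA$. For $\xi\in w$ let $\dot{\vare}_\xi$ be a $\bbP_\xi$--name
for an ordinal below $\mu_\delta$. Then Generic can play stage $\delta$ of
$\bgame(p,\bbP)$, or of $\dgame(p,\bbP)$, so that at its end she has an
array $\bar{b}\sqsupseteq\bar{a}$ with the following property.
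\begin{enumerate}
\item[$(\boxplus)$] If $\sigma\in{}^w\lambda\cap\bV$ and $G\subseteq\bbP$ is
a generic filter such that $\bar{b}[\sigma]\in G$ and $\sigma(\xi)<
\dot{\vare}_\xi^G$ for all $\xi\in w$, then $G$ catches the stage.
\end{enumerate}
\end{lemma}

\begin{proof}
Generic builds an increasing sequence in $\bbA$ as in \ref{chains}, starting
with $\bar{a}$. We write $\bar{c}$ for its current term. To {\em absorb at
$\sigma$\/} a condition $q\geq\bar{c}[\sigma]$ means to make one step of
this construction with the array given by \ref{basic}(3); from then on
$q\leq\bar{c}[\sigma]$. She will make fewer than $\lambda$ steps, and
$\bar{b}$ will be the current array after all of them. Note that by
\ref{con}(b), applied twice, a product of at most $|w|$ non-zero ordinals
below $\mu_\delta$ has size less than $\mu_\delta$.

Before moving, she chooses ordinals $0<\theta_\xi<\mu_\delta$ by recursion
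on $\xi\in w$. To get $\theta_\xi$, she goes through all $\tau\in
\prod_{\eta\in w\cap\xi}\theta_\eta$, each time absorbing at $\tau$ an
extension of $\bar{c}[\tau]$ which decides $\dot{\vare}_\xi$. Since
$\mu_\delta$ is regular, some $\theta_\xi<\mu_\delta$ exceeds all the values
obtained. As $\dot{\vare}_\xi$ is a $\bbP_\xi$--name, we will have
\begin{enumerate}
\item[$(*)_1$] $\bar{b}[\tau]\rest\xi\forces_{\bbP_\xi}\dot{\vare}_\xi<
\theta_\xi$ \ for all $\xi\in w$ and $\tau\in\prod_{\eta\in w\cap\xi}
\theta_\eta$.
\end{enumerate}

Now she lists $\prod_{\xi\in w}\theta_\xi$ as $\langle\sigma_j:j<\zeta
\rangle$, where $0<\zeta<\mu_\delta$, and she announces $\zeta$. At place
$j$ of every pass she plays $\bar{c}[\sigma_j]$ and absorbs at $\sigma_j$
the reply of Antigeneric. Each of her moves is thus above all earlier
replies at the same place, so it is legal, and
\begin{enumerate}
\item[$(*)_2$] $q_{i,j}\leq\bar{b}[\sigma_j]$ \ for every pass $i$ and
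every $j<\zeta$.
\end{enumerate}

Let $\sigma,G$ be as in $(\boxplus)$. We check by induction on $\xi\in w$
that $\sigma(\xi)<\theta_\xi$. By the inductive hypothesis, $(*)_1$ applies
to $\tau=\sigma\rest(w\cap\xi)$. Since $\bar{b}[\tau]\rest\xi=
\bar{b}[\sigma]\rest\xi\in G_\xi$, we get $\sigma(\xi)<\dot{\vare}_\xi^G<
\theta_\xi$. Hence $\sigma=\sigma_j$ for some $j<\zeta$, and $G$ catches the
stage by $(*)_2$.
\end{proof}

\begin{theorem}[Ros{\l}anowski and Shelah \cite{RoSh:860}]
\label{main}
Let $\lambda,\bar{\mu},\cU$ be as in \ref{con}. Let $\bbP$ be the limit of a
$\lambda$--support iteration $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\gamma
\rangle$ in which each $\dot{\bbQ}_\xi$ is forced to be reasonably
B--bounding over $\cU^{\bbP_\xi},\bar{\mu}$. Then $\bbP$ is reasonably {\bf
b}--bounding and reasonably double {\bf b}--bounding over $\cU,\bar{\mu}$,
and it is $\lambda$--proper.

In particular, if the iterands are reasonably A--bounding over $\bar{\mu}$,
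then $\bbP$ is reasonably {\bf a}--bounding and reasonably double {\bf
a}--bounding over $\bar{\mu}$.
\end{theorem}

\begin{proof}
Strategic completeness of $\bbP$ was shown in \ref{basic}(2), and
$\lambda$--properness will follow from \ref{proper}. Given $p\in\bbP$, we
describe a strategy for Generic which works in both $\bgame(p,\bbP)$ and
$\dgame(p,\bbP)$.

During the play she builds, as in \ref{chains}, a $\sqsubseteq$--increasing
sequence $\langle r_\delta:\delta<\lambda\rangle$ in $\bbP$ with $r_0=p$.
The condition $r_\delta$ is known when stage $\delta$ begins. She then picks
ordinals $\xi_{\delta,i}<\gamma$ such that $\Dom(r_\delta)\subseteq
\{\xi_{\delta,i}:i<\lambda\}$, she puts
\[w_\delta=\{\xi_{\alpha,i}:\alpha,i<\delta\},\]
and she proceeds as follows.
\begin{enumerate}
\item[(a)] For each $\xi\in w_\delta\setminus\bigcup_{\alpha<\delta}
w_\alpha$ she opens a {\em side play at $\xi$}. This is a $\bbP_\xi$--name
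for a play of $\Bgame(r_\delta(\xi),\dot{\bbQ}_\xi)$ in which Generic
follows a fixed winning strategy. Its first $\delta$ stages are filled in by
letting Antigeneric repeat the conditions offered to him.

\item[(b)] For each $\xi\in w_\delta$ the side play has now reached stage
$\delta$, and its strategy offers a family of conditions in
$\dot{\bbQ}_\xi$. Index this family by the ordinals $0<i<
\dot{\vare}_{\delta,\xi}$, where $\dot{\vare}_{\delta,\xi}$ is a
$\bbP_\xi$--name for an ordinal below $\mu_\delta$. She forms an array
$\bar{a}^\delta$ with $a^\delta_0=r_\delta$. For $i>0$, the condition
$a^\delta_i$ is trivial outside $w_\delta$, while for $\xi\in w_\delta$ its
entry $a^\delta_i(\xi)$ names the $i$-th member of the family at $\xi$ (or
the weakest condition, if $i\geq\dot{\vare}_{\delta,\xi}$).

\item[(c)] She plays stage $\delta$ of the main game by Lemma \ref{stage},
applied to $w_\delta$, $\bar{a}^\delta$ and the names
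$\dot{\vare}_{\delta,\xi}$. This yields an array $\bar{b}^\delta\sqsupseteq
\bar{a}^\delta$.

\item[(d)] In the side play at $\xi\in w_\delta$ she enters $\langle
b^\delta_i(\xi):0<i<\dot{\vare}_{\delta,\xi}\rangle$ as the reply of
Antigeneric. Since $\bar{a}^\delta\sqsubseteq\bar{b}^\delta$, the weakest
condition of $\bbP_\xi$ forces that this reply is legal. Finally, she takes
$r_{\delta+1}\sqsupseteq b^\delta_0\sqsupseteq r_\delta$.
\end{enumerate}

Consider a play in which Generic followed these instructions. The set
$w=\bigcup_{\delta<\lambda}w_\delta$ has size at most $\lambda$ and includes
every $\Dom(r_\delta)$. For $\xi\in w$ it is forced that Generic wins the
side play at $\xi$; let $r(\xi)$ be a $\bbP_\xi$--name for a witness. Letting
$r$ be trivial outside $w$, we get a condition $r\in\bbP$ such that
\begin{enumerate}
\item[$(*)_3$] if $\xi\in\gamma\setminus w_\delta$, then
$\forces_{\bbP_\xi}b^\delta_0(\xi)\leq r_{\delta+1}(\xi)\leq r(\xi)$.
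\end{enumerate}
Indeed, either $\xi\notin w$ and $r_{\delta+1}(\xi)$ is trivial, or the side
play at $\xi$ was opened at a stage $\beta>\delta$ and its witness is above
$r_\beta(\xi)$. Since $w_0=\emptyset$, it follows that $p\sqsubseteq b^0_0
\sqsubseteq r$.

We claim that $r$ is a witness for the main play. Let $G\subseteq\bbP$ be
generic with $r\in G$. For $\xi\in w$ let $A_\xi$ be the set of stages of the
side play at $\xi$ which are caught by $G(\xi)$. As $r(\xi)^G\in G(\xi)$,
Remark \ref{filter} gives $A_\xi\in\cU^\bbP$, and so
\[A=\{\delta<\lambda:(\forall\xi\in w_\delta)(\delta\in A_\xi)\}=
\diag_{\alpha<\lambda}\ \diag_{i<\lambda}A_{\xi_{\alpha,i}}\in\cU^\bbP.\]
Let $\delta\in A$. For each $\xi\in w_\delta$ choose $0<\sigma(\xi)<
\dot{\vare}_{\delta,\xi}^G$ such that $b^\delta_{\sigma(\xi)}(\xi)^G\in
G(\xi)$. Then $\sigma\in\bV$, because $|w_\delta|<\lambda$. Now
$\bar{b}^\delta[\sigma](\xi)^G\in G(\xi)$ for every $\xi<\gamma$: on
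$w_\delta$ by the choice of $\sigma$, and elsewhere by $(*)_3$. Therefore
$\bar{b}^\delta[\sigma]\in G$ by \ref{basic}(4), and $G$ catches stage
$\delta$ by $(\boxplus)$. Thus $G$ catches all stages in $A$, and Generic
has won.
\end{proof}

\begin{remark}
Let us point out why no incompatibility of conditions was needed. In
\cite{RoSh:860}, different branches of a tree may put conflicting names on a
coordinate outside $w_\delta$, and the branches are made incompatible so
that these names can be merged. Here all choice functions share the entry
$c_0(\xi)$ on such a coordinate. Each reply of Antigeneric is absorbed into
it before the next condition is offered, so no conflict arises. In
particular, we did not have to assume that the iterands are atomless.
\end{remark}

\section{From reasonable bounding to properness}

The remaining implication is stated without proof in \cite{RoSh:860}. We
include the routine argument.

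\begin{proposition}
\label{proper}
If $\bbQ$ is reasonably {\bf b}--bounding over $\cU,\bar{\mu}$, then it is
$\lambda$--proper.
\end{proposition}

\begin{proof}
Let $N\prec(\cH(\chi),\in,<^*_\chi)$ satisfy $|N|=\lambda$,
${}^{<\lambda}N\subseteq N$ and $\bbQ,\cU,\bar{\mu}\in N$, and let $p\in\bbQ
\cap N$. List the names for ordinals which belong to $N$ as $\langle
\dot{\tau}_\alpha:\alpha<\lambda\rangle$. Let Generic play $\bgame(p,\bbQ)$
by a winning strategy from $N$. At stage $\delta$, let Antigeneric answer
each condition with its $<^*_\chi$--first extension deciding all
$\dot{\tau}_\alpha$ for $\alpha<\delta$.

The sequences $\langle\dot{\tau}_\alpha:\alpha<\delta\rangle$ are in $N$, and
every position of the play consists of fewer than $\lambda$ moves. So, by
induction, all moves are in $N$, and hence so are the values decided by the
replies of Antigeneric. A witness $p^*\geq p$ for this play forces that
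unboundedly many stages are caught (see \ref{filter}). Consequently
$p^*\forces\dot{\tau}_\alpha\in N$ for every $\alpha<\lambda$.
\end{proof}

\end{document}
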